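\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathbf{F}}

\title[A short proof of potential and H\"older estimates]{A short proof of the local potential and H\"older estimates for the linearized Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the potential estimate and the interior H\"older estimate of Cui, Wang and Zhou for the linearized Monge-Amp\`ere equation with signed measure data, in every dimension $n\ge2$. The potential estimate comes from one explicit test function, the Aleksandrov-Bakelman-Pucci maximum principle and a telescoping sum. We use no Harnack inequality, Monge-Amp\`ere Sobolev inequality or Green's function. The same sum leads to the H\"older estimate, and also covers right-hand sides that are divergences of arbitrary bounded vector fields.
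\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with interior estimates for weak solutions of
\begin{equation}\label{eq:LMA}
-Lv=\mu,\qquad Lv:=D_j(U^{ij}D_iv),
\end{equation}
in a bounded convex domain $\Omega\subset\mathbb R^n$, $n\ge2$. Throughout, $u\in C^2(\Omega)$ is a convex function with
\begin{equation}\label{eq:det}
0<\lambda\le\det D^2u\le\Lambda\quad\text{in }\Omega,
\end{equation}
and $(U^{ij})=(\det D^2u)(D^2u)^{-1}$. As in \cite{CWZ}, the datum $\mu=\mu_+-\mu_-$ is a signed Radon measure whose positive and negative parts lie in $(W^{1,2}_0(\Omega))^*$. For $x\in\Omega$ and $h>0$ we put
\[
\phi_x(y):=u(y)-u(x)-Du(x)\cdot(y-x),\qquad S_u(x,h):=\{y\in\Omega:\phi_x(y)<h\},
\]
and call $S_u(x,h)$ a \emph{section}. The Riesz potential of a measure $\nu\ge0$ is
\[
I_u^\nu(x,h):=\int_0^h t^{-n/2}\,\nu(S_u(x,t))\,\mathrm dt .
\]

Condition \eqref{eq:det} gives no control on the ellipticity ratio of $L$. Caffarelli and Guti\'errez \cite{CG} nevertheless proved a Harnack inequality on sections for $Lv=0$. Bounds for the Green's function and a Sobolev inequality adapted to $L$ were later built on their theorem \cite{TiW,Le16}. For measure data, Cui, Wang and Zhou proved the following two results \cite[Theorems 1.1 and 1.2]{CWZ}.

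\begin{thm}[Local potential estimate]\label{thm:pot}
Suppose that $S_u(x_0,2h_0)\Subset\Omega$ and that $x_0$ is a Lebesgue point of a weak solution $v$ of \eqref{eq:LMA}. Then for every $p>0$,
\[
v_\pm(x_0)\le C\left(\fint_{S_u(x_0,h_0)\setminus\overline{S_u(x_0,h_0/2)}}v_\pm^p\right)^{1/p}+CI_u^{\mu_\pm}(x_0,2h_0),
\]
with $C=C(n,\lambda,\Lambda,p)$.
\end{thm}

\begin{thm}[Interior H\"older estimate]\label{thm:holder}
Suppose that, for some $M,\varepsilon>0$,
\begin{equation}\label{eq:growth}
|\mu|(S_u(x,h))\le Mh^{\frac n2-1+\varepsilon}\quad\text{for all }S_u(x,h)\Subset\Omega .
\end{equation}
If $v$ is a weak solution of \eqref{eq:LMA} in $S_u(x_0,2h_0)\Subset\Omega$ and $p>0$, then $v$ has a representative with
\begin{equation}\label{eq:holder}
|v(x)-v(y)|\le C\left(\|v\|_{L^p(S_u(x_0,2h_0))}+M\right)|x-y|^\gamma
\end{equation}
for all $x,y\in S_u(x_0,h_0)$. Here $\gamma=\gamma(n,\lambda,\Lambda,\varepsilon)\in(0,1)$, and $C$ depends only on $n,\lambda,\Lambda,\varepsilon,p,h_0$ and $\diam\Omega$.
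\end{thm}

The dependence of $C$ on $\varepsilon$ is not listed in \cite{CWZ}, but it is necessary; see Remark~\ref{rem:eps}.

The proof of Theorem~\ref{thm:pot} in \cite{CWZ} adapts methods designed for quasilinear equations \cite{KM,TW,Ha}. It combines a Poisson modification, the Monge-Amp\`ere Sobolev inequality, Lorentz norms and the Kilpel\"ainen-Mal\'y iteration, and it quotes local boundedness from the Caffarelli-Guti\'errez theory. Gu and Le \cite{GL} reproved the H\"older estimate, as an a priori estimate, by means of the Green's function. Their argument avoids the Sobolev inequality but rests on the Harnack inequality and on the Green's function bounds derived from it. For constant $\det D^2u$, a geometric approach to $L^\infty$ estimates is given in \cite{RW}.

Our purpose is to prove both theorems without quoting any estimate from the theory of the linearized Monge-Amp\`ere equation. We use only textbook linear elliptic theory and the basic geometry of sections (Lemma~\ref{lem:sections}). The idea is to work in $L^1$. Let $z_k$ solve $-Lz_k=\mu_+$ in $S_k=S_u(x_0,h_k)$, $h_k=4^{-k}h_0$, with zero boundary values. Testing with $h_k-\phi_{x_0}$ shows at once that the average of $z_k$ is at most $Ch_k^{1-n/2}\mu_+(S_k)$. Now write
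\[
v=(v-z_0)+(z_0-z_1)+\dots+(z_{m-1}-z_m)+z_m .
\]
Every bracket is a subsolution, so a mean value inequality bounds it near $x_0$ by an average. These averages add up to the right-hand side in Theorem~\ref{thm:pot}. The mean value inequality itself takes one application of the Aleksandrov-Bakelman-Pucci (ABP) estimate.

Since only $L^1$ bounds on the $z_k$ are needed, data in divergence form cost just a few more lines.

\begin{thm}[Data in divergence form]\label{thm:div}
Let $\F\in L^\infty(\Omega;\mathbb R^n)$ and $f\in L^q(\Omega)$, $q>n/2$. If $v$ is a weak solution of $-Lv=\diver\F+f$ in $S_u(x_0,2h_0)\Subset\Omega$ and $p>0$, then \eqref{eq:holder} holds with $M=\|\F\|_{L^\infty(\Omega)}+\|f\|_{L^q(\Omega)}$. The constants are as in Theorem~\ref{thm:holder}, with $q$ in place of $\varepsilon$.
\end{thm}

When $\diver\F\ge0$ this is \cite[Theorem 1.4]{CWZ}. General bounded fields were treated by Le \cite{Le18} for $n=2$, and recently by Cui, Gu, Le, Wang and Zhou \cite{CGLWZ} for $n\ge3$ through an $L^1$ bound for the gradient of the Green's function.

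\begin{rem}
What we contribute is the shorter route. Its individual devices are known. Summing $L^1$ comparison estimates over scales is the method of Duzaar and Mingione \cite{DM}, and the telescoping sum is modeled on Wang's proof of the Schauder estimates \cite{Wa}. The function $h-\phi_{x_0}$ is a familiar tool; see \cite{Le16} and \cite[Lemma 4.3]{CWZ}. The proof of Lemma~\ref{lem:mean} condenses the usual passage from a critical density estimate \cite{CG} to local boundedness, carried out for $L$ by Maldonado \cite{Ma1}. Lemma~\ref{lem:osc} is due to \cite{CG}. We prove it by Moser's logarithmic argument \cite{Mo}, obtaining the required Poincar\'e inequality as in \cite{Ma2}. The bound on $\int\Delta u$ behind \eqref{eq:grad} is also a key step in \cite{CGLWZ}.
\end{rem}

Section~\ref{sec:pre} lists the standard facts that we use. Theorem~\ref{thm:pot} is proved in Section~\ref{sec:pot}, and Theorems~\ref{thm:holder} and~\ref{thm:div} in Section~\ref{sec:holder}.

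\section{Preliminaries}\label{sec:pre}

A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda$. The letters $c,C$ denote positive constants that are universal or depend on the quantities allowed in the statement being proved. Suprema and oscillations are essential ones.

\subsection{Geometry of sections}
The following facts concern only the convex function $u$. For the volume bound see \cite[Lemmas 5.6 and 5.8]{Le24}. The inequalities \eqref{eq:geo} are Caffarelli's interior $C^{1,\alpha}$ and strict convexity estimates \cite{Ca}; see also \cite[Theorems 5.13 and 5.18]{Le24}.

\begin{lem}\label{lem:sections}
If $S_u(x_0,h)\Subset\Omega$, then
\begin{equation}\label{eq:vol}
ch^{n/2}\le|S_u(x_0,h)|\le Ch^{n/2},
\end{equation}
and for all $x,y\in\overline{S_u(x_0,3h/4)}$,
\begin{equation}\label{eq:geo}
|Du(x)-Du(y)|\le K|x-y|^\alpha,\qquad \phi_x(y)\ge K^{-1}|x-y|^\beta .
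\end{equation}
Here $c$, $C$, $\alpha\in(0,1)$ and $\beta>1$ are universal, and $K$ depends only on $n,\lambda,\Lambda,h$ and an upper bound for $\diam S_u(x_0,h)$.
\end{lem}

Usually \eqref{eq:geo} is stated for a section in John's position. The form above follows because the volume and diameter bounds control the affine map to that position and its inverse.

Given $S_u(x_0,h)\Subset\Omega$ and a matrix $T$ with $\det T=1$, let
\[
\tilde u(x)=h^{-1}u(x_0+\sqrt h\,Tx),\qquad \tilde w(x)=w(x_0+\sqrt h\,Tx).
\]
This change of variables preserves \eqref{eq:det}, solutions and subsolutions. It divides heights of sections by $h$ and volumes by $h^{n/2}$. By John's lemma and \eqref{eq:vol}, we can choose $T$ so that $\diam S_{\tilde u}(0,1)\le C$. We call this \emph{normalizing} the section. Afterwards $h=1$ and $K$ is universal.

\subsection{Weak solutions}
Write $\E(w,\psi)=\int U^{ij}D_iwD_j\psi$. Weak solutions and subsolutions belong to $W^{1,2}_{\rm loc}$, and $-Lw$ is the distribution $\psi\mapsto\E(w,\psi)$. The cofactor matrix is divergence free in the sense of distributions, so $Lw=U^{ij}D_{ij}w$ for $w\in W^{2,2}_{\rm loc}$. In particular,
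\begin{equation}\label{eq:Lphi}
L\phi_x=n\det D^2u .
\end{equation}

As $D^2u$ is continuous and positive definite, $L$ is uniformly elliptic on each compact subset of $\Omega$. Hence Dirichlet problems on sections $S\Subset\Omega$ are uniquely solvable in $W^{1,2}_0(S)$, the weak maximum principle holds, subsolutions are locally bounded above, and solutions of $Lw=0$ are continuous \cite[Chapter 8]{GT}. Likewise, for fixed $x$ the sections $S_u(x,h)$ have bounded eccentricity as $h\to0$, so $\fint_{S_u(x,h)}v\to v(x)$ at each Lebesgue point of $v$. These facts are used only qualitatively.

\subsection{The ABP estimate}
We need it for weak subsolutions.

\begin{lem}\label{lem:ABP}
Let $B\Subset\Omega$ be a ball of radius $r$ and let $b\ge0$ be a constant. If $g\in W^{1,2}(B)$, $g_+\in W^{1,2}_0(B)$ and $-Lg\le b$, then
\[
\sup_Bg\le Cbr\,|\{g>0\}|^{1/n}.
\]
\end{lem}

\begin{proof}
By \cite[Theorem 9.15]{GT} there is $z\in W^{2,2n}(B)$ with $z=0$ on $\partial B$ and $-U^{ij}D_{ij}z=b\chi_{\{g>0\}}$. Since $\det U\ge\lambda^{n-1}$, the classical ABP estimate \cite[Theorem 9.1]{GT} gives $0\le z\le Cbr|\{g>0\}|^{1/n}$. The function $(g-z)_+\in W^{1,2}_0(B)$ vanishes where $g\le0$. Hence $\E(g-z,(g-z)_+)\le0$, and so $g\le z$.
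\end{proof}

\section{Potential estimate}\label{sec:pot}

We begin with the $L^1$ bound and the mean value inequality, and then sum over scales.

\begin{lem}[$L^1$ estimate]\label{lem:L1}
Let $S=S_u(x,h)\Subset\Omega$, let $\nu\ge0$ be a Radon measure in $(W^{1,2}_0(\Omega))^*$, and let $z\in W^{1,2}_0(S)$ solve $-Lz=\nu$. Then $z\ge0$ and
\[
\fint_Sz\le Ch^{1-n/2}\nu(S).
\]
\end{lem}

\begin{proof}
The maximum principle gives $z\ge0$. The function $h-\phi_x$ is Lipschitz in $S$ and vanishes on $\partial S$, so it is an admissible test function. By \eqref{eq:Lphi},
\[
n\lambda\int_Sz\le\int_Sz\,L\phi_x=\E(z,h-\phi_x)=\int_S(h-\phi_x)\,\mathrm d\nu\le h\,\nu(S).
\]
Now use \eqref{eq:vol}.
\end{proof}

\begin{lem}[Mean value inequality]\label{lem:mean}
Let $Lw\ge0$ in $S_u(x_0,h)\Subset\Omega$ and put $A=S_u(x_0,h)\setminus\overline{S_u(x_0,h/2)}$. For every $p>0$,
\[
\sup_{S_u(x_0,h/2)}w\le C\left(h^{-n/2}\int_Aw_+^p\right)^{1/p},\qquad C=C(n,\lambda,\Lambda,p).
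\]
\end{lem}

\begin{proof}
Normalize the section. Let $V=\{1/2<\phi_{x_0}<3/4\}\subset A$, and set
\[
d=\dist(\cdot,\partial V),\qquad N=\frac{n(\beta-1)}{p},\qquad Q=\sup_V d^Nw_+<\infty .
\]
By \eqref{eq:geo}, $|D\phi_{x_0}|\le C$ in $S_u(x_0,3/4)$. Thus $d\ge c$, and so $w\le CQ$, in a neighborhood of $\partial S_u(x_0,5/8)$. By the maximum principle, $w\le CQ$ in $S_u(x_0,5/8)$. It remains to show that $Q^p\le C\int_Aw_+^p$, and we may assume $Q>0$.

Choose a Lebesgue point $x\in V$ of $w$ with $d(x)^Nw(x)\ge Q/2$. Put $m=w(x)$, $r=d(x)/2$ and $B=B_r(x)$. In $B$ we have $d\ge r$, hence $w\le Qr^{-N}\le2^{N+1}m$. By the second inequality in \eqref{eq:geo}, the function
\[
g=w-\frac m2-2^{N+1}Kmr^{-\beta}\phi_x\quad\text{on }B
\]
is negative near $\partial B$. Moreover $g(x)=m/2$, $g\le w-m/2$, and $-Lg\le Cmr^{-\beta}$ by \eqref{eq:Lphi}. Lemma~\ref{lem:ABP} yields
\[
\frac m2\le Cmr^{1-\beta}\,|B\cap\{w>m/2\}|^{1/n}.
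\]
Therefore $|B\cap\{w>m/2\}|\ge cr^{Np}$, and $\int_Aw_+^p\ge c(mr^N)^p\ge cQ^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pot}]
Since $-v$ solves \eqref{eq:LMA} with datum $-\mu$, it is enough to bound $v(x_0)$ from above. For $k\ge0$ let
\[
h_k=4^{-k}h_0,\qquad S_k=S_u(x_0,h_k),\qquad a_k=h_k^{1-n/2}\mu_+(S_k),
\]
and let $z_k\in W^{1,2}_0(S_k)$ solve $-Lz_k=\mu_+$. By Lemma~\ref{lem:L1}, $z_k\ge0$ and $\fint_{S_k}z_k\le Ca_k$. With $w_0=v-z_0$ and $w_k=z_{k-1}-z_k$ for $k\ge1$, we have
\begin{equation}\label{eq:tele}
v=w_0+w_1+\dots+w_m+z_m\quad\text{in }S_m .
\end{equation}
In $S_0$ we have $Lw_0=\mu_-\ge0$ and $w_0\le v$. In $S_k$, $k\ge1$, we have $Lw_k=0$ and $w_k\le z_{k-1}$. Apply Lemma~\ref{lem:mean} to $w_0$ with exponent $p$ and to $w_k$ with exponent $1$. Writing $A=S_0\setminus\overline{S_u(x_0,h_0/2)}$ and using \eqref{eq:vol}, we get
\[
\sup_{S_1}w_0\le C\left(\fint_Av_+^p\right)^{1/p},\qquad
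\sup_{S_{k+1}}w_k\le C\fint_{S_{k-1}}z_{k-1}\le Ca_{k-1}.
\]
Also $\fint_{S_{m+1}}z_m\le Ca_m$. Averaging \eqref{eq:tele} over $S_{m+1}$ therefore gives
\[
\fint_{S_{m+1}}v\le C\left(\fint_Av_+^p\right)^{1/p}+C\sum_{k=0}^m a_k .
\]
The left-hand side tends to $v(x_0)$ as $m\to\infty$. Finally,
\[
\sum_{k\ge0}a_k\le2^{n/2}\sum_{k\ge0}\int_{h_k}^{2h_k}t^{-n/2}\mu_+(S_u(x_0,t))\,\mathrm dt\le2^{n/2}I_u^{\mu_+}(x_0,2h_0).\qedhere
\]
\end{proof}

\section{H\"older regularity}\label{sec:holder}

To get continuity from \eqref{eq:tele}, we need the oscillation of each $w_k$ to decay. This could be quoted from \cite{CG}, but it follows quickly from Lemma~\ref{lem:mean}.

\subsection{The homogeneous equation}
Let $S=S_u(x,h)\Subset\Omega$ and $\zeta=(h-\phi_x)_+$. By \eqref{eq:Lphi} and \eqref{eq:vol},
\begin{equation}\label{eq:zeta}
\E(\zeta,\zeta)=n\int_S\zeta\det D^2u\le Ch^{\frac n2+1}.
\end{equation}
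Suppose also that $S'=S_u(x,3h/2)\Subset\Omega$, and let $G=\sup_{S'}|D\phi_x|$. Integrating by parts,
\[
\frac h2\int_S\Delta u\le\int_{S'}\Big(\frac{3h}2-\phi_x\Big)\Delta\phi_x=\int_{S'}|D\phi_x|^2\le CG^2h^{n/2}.
\]
Since $\lambda|\xi|^2\le(\Delta u)\,U^{ij}\xi_i\xi_j$, the Cauchy-Schwarz inequality gives, for $g\in W^{1,2}(S)$,
\begin{equation}\label{eq:grad}
\int_S|Dg|\le CGh^{\frac{n-2}4}\left(\int_SU^{ij}D_igD_jg\right)^{1/2}.
\end{equation}

\begin{lem}\label{lem:osc}
There is a universal $\theta\in(0,1)$ such that every bounded $W^{1,2}$ solution of $Lw=0$ in $S_u(x_0,h)\Subset\Omega$ satisfies
\[
\osc_{S_u(x_0,h/4)}w\le\theta\osc_{S_u(x_0,h)}w .
\]
\end{lem}

\begin{proof}
Normalize the section and let $S=S_u(x_0,1/2)$. We may assume that $\inf w=0$ and $\sup w=2$. Replacing $w$ by $2-w$ if necessary, we may also assume that $w\ge1$ on at least half of $S$. For $\eta>0$ let $g=-\log(w+\eta)$. If $\psi$ is Lipschitz and vanishes outside $S_u(x_0,1)$, testing the equation with $\psi/(w+\eta)$ gives
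\[
-\E(g,\psi)=\int\psi\,U^{ij}D_igD_jg .
\]
In particular $Lg\ge0$. Take $\psi=\zeta^2$ with $\zeta=(1-\phi_{x_0})_+$. By Cauchy-Schwarz and \eqref{eq:zeta},
\[
\int\zeta^2U^{ij}D_igD_jg\le4\E(\zeta,\zeta)\le C .
\]
As $\zeta\ge1/2$ on $S$, \eqref{eq:grad} and \eqref{eq:geo} give $\int_S|Dg|\le C$.

The function $g_+$ vanishes on at least half of the convex set $S$, and $|S|\ge c$, $\diam S\le C$. The Euclidean Poincar\'e inequality \cite[(7.45)]{GT} thus gives $\int_Sg_+\le C\int_S|Dg|\le C$. By Lemma~\ref{lem:mean} with $p=1$, we have $g\le C_0$ in $S_u(x_0,1/4)$ with $C_0$ universal. Letting $\eta\to0$, we find $w\ge e^{-C_0}$ there, and we take $\theta=1-e^{-C_0}/2$.
\end{proof}

\subsection{Signed measure data}
Fix $S_u(x_0,2h_0)\Subset\Omega$. From now on constants may also depend on $h_0$ and $\diam\Omega$. The inequalities \eqref{eq:geo} hold in the closure of $\Sigma=S_u(x_0,3h_0/2)$. By the first, $|D\phi_{x_0}|\le C$ in $\Sigma$, so every $x\in S_u(x_0,h_0)$ has $\dist(x,\partial\Sigma)\ge c$. By the second, $\phi_x\ge c$ on $\partial\Sigma$. Sections being convex, there is a constant $\bar h\in(0,1]$ with
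\[
S_u(x,2\bar h)\subset\Sigma\quad\text{for all }x\in S_u(x_0,h_0).
\]
Call $S=S_u(x,h)$ \emph{small} if $x\in S_u(x_0,h_0)$ and $h\le\bar h$. Given $v\in W^{1,2}_{\rm loc}(S_u(x_0,2h_0))$ and a small section $S$, let $z_S\in W^{1,2}_0(S)$ be the solution of $Lz_S=Lv$ in $S$.

\begin{lem}\label{lem:crit}
If $\fint_S|z_S|\le Mh^\varepsilon$ for every small section $S=S_u(x,h)$, then the conclusion of Theorem~\ref{thm:holder} holds for $v$.
\end{lem}

\begin{proof}
By H\"older's inequality we may assume $p\le1$. Put $H=\|v\|_{L^p(S_u(x_0,2h_0))}+M$. Fix $x\in S_u(x_0,h_0)$ and use the decomposition \eqref{eq:tele}, now with $S_k=S_u(x,4^{-k}\bar h)$ and $z_k=z_{S_k}$. Then $Lw_k=0$ in $S_k$ for every $k\ge0$. The hypothesis gives $\int_{S_0}|w_0|^p\le CH^p$, and $\fint_{S_k}|w_k|\le CH4^{-k\varepsilon}$ for $k\ge1$. By Lemma~\ref{lem:mean} for $\pm w_k$ and then Lemma~\ref{lem:osc},
\[
\sup_{S_{k+1}}|w_k|\le CH4^{-k\varepsilon},\qquad \osc_{S_{m+1}}w_k\le CH\theta^{m-k}4^{-k\varepsilon}\quad(0\le k\le m).
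\]
Hence $\bar v(x):=\sum_{k\ge0}w_k(x)$ converges, $|\bar v(x)|\le CH$, and by \eqref{eq:tele}
\begin{align*}
\fint_{S_{m+1}}|v-\bar v(x)|&\le\sum_{k\le m}\osc_{S_{m+1}}w_k+\sum_{k>m}|w_k(x)|+\fint_{S_{m+1}}|z_m|\\
&\le CH(m+1)\max\{\theta,4^{-\varepsilon}\}^m .
\end{align*}
Fix $\kappa\in(0,1)$ with $4^{-\kappa}>\max\{\theta,4^{-\varepsilon}\}$. In view of \eqref{eq:vol},
\begin{equation}\label{eq:camp}
\fint_{S_u(x,t)}|v-\bar v(x)|\le CHt^\kappa\quad\text{for }0<t\le\bar h/4 .
\end{equation}
In particular $\bar v=v$ at the Lebesgue points of $v$ in $S_u(x_0,h_0)$.

Let $x,y\in S_u(x_0,h_0)$ be distinct. For all $\xi\in\Omega$, \eqref{eq:geo} gives
\[
\phi_x(\xi)-\phi_y(\xi)=\phi_x(y)+(Du(y)-Du(x))\cdot(\xi-y)\le C|x-y|^\alpha=:t ,
\]
so $S_u(y,t)\subset S_u(x,2t)$. If $t\le\bar h/8$, then \eqref{eq:vol} and \eqref{eq:camp} yield
\[
|\bar v(x)-\bar v(y)|\le\fint_{S_u(y,t)}|v-\bar v(y)|+C\fint_{S_u(x,2t)}|v-\bar v(x)|\le CHt^\kappa .
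\]
If $t>\bar h/8$, the bound $|\bar v(x)-\bar v(y)|\le CHt^\kappa$ follows from $|\bar v|\le CH$. This is \eqref{eq:holder} with $\gamma=\alpha\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Let $S=S_u(x,h)$ be small. Apply Lemma~\ref{lem:L1} to $\mu_+$ and to $\mu_-$. By linearity and \eqref{eq:growth},
\[
\fint_S|z_S|\le Ch^{1-n/2}|\mu|(S)\le CMh^\varepsilon ,
\]
so Lemma~\ref{lem:crit} applies.
\end{proof}

\begin{rem}\label{rem:eps}
The constant in \eqref{eq:holder} must depend on $\varepsilon$. In $\Omega=B_1(0)$ take $u=|x|^2/2$ and $v=(1-|x|^{2\varepsilon})/\varepsilon$ with $0<\varepsilon<1$. The density $-\Delta v=2(n-2+2\varepsilon)|x|^{2\varepsilon-2}$ is radially decreasing, so every ball of radius $r$ has mass at most $2|\partial B_1|r^{n-2+2\varepsilon}$. Also $0\le v\le2\log(1/|x|)$. Thus $M$, $\|v\|_{L^p}$ and $v(y)$, for fixed $y\neq0$, stay bounded as $\varepsilon\to0$, whereas $v(0)=1/\varepsilon$.
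\end{rem}

\subsection{Data in divergence form}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
Let $S=S_u(x,h)$ be small. Write $z_S=z+z'$, where $z,z'\in W^{1,2}_0(S)$ solve $-Lz=\diver\F$ and $-Lz'=f$. Since $f_\pm\in L^q(\Omega)\subset(W^{1,2}_0(\Omega))^*$, Lemma~\ref{lem:L1} and H\"older's inequality give
\[
\fint_S|z'|\le C\|f\|_{L^q}h^{1-\frac n{2q}}.
\]
For $y\in S_u(x,3h/2)\subset\Sigma$, \eqref{eq:geo} gives $|y-x|\le Ch^{1/\beta}$ and then $|D\phi_x(y)|\le Ch^{\alpha/\beta}$. Hence, by \eqref{eq:grad},
\[
\E(z,z)=-\int_S\F\cdot Dz\le C\|\F\|_{L^\infty}h^{\frac\alpha\beta+\frac{n-2}4}\E(z,z)^{1/2}.
\]
With $\zeta=(h-\phi_x)_+$, we deduce from \eqref{eq:Lphi} and \eqref{eq:zeta} that
\[
n\lambda\int_S|z|\le\E(|z|,\zeta)\le\E(z,z)^{1/2}\E(\zeta,\zeta)^{1/2}\le C\|\F\|_{L^\infty}h^{\frac n2+\frac\alpha\beta}.
\]
So Lemma~\ref{lem:crit} applies with $\varepsilon=\min\{\alpha/\beta,\,1-n/(2q)\}$.
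\end{proof}

\end{document}
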